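\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=(\roman*),leftmargin=25pt,itemsep=3pt,topsep=5pt,parsep=0pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the linear bound for nested cycles\\ without geometric crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ai, Gutin and Hao recently proved that, for each $k$, a sufficiently large constant average degree forces $k$ edge-disjoint cycles with nested vertex sets and compatible cyclic orders. We give a short proof of their theorem, which quotes only Hall's theorem and shows that average degree $k^{O(k)}$ is enough. A colouring argument finds a dense set $A$ such that every set of at most $|A|$ vertices has many neighbours outside $A$. The inner cycles are found in $A$ by induction, and the outer cycle is assembled from independent random paths.
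\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs in this paper are finite and simple, and $|G|$ and $e(G)$ are the numbers of vertices and edges of a graph $G$. A cycle orders each subset of its vertices cyclically. We do not distinguish such an order from its reverse.

\begin{definition}\label{def:nested}
Cycles $C_1,\ldots,C_k$ are \emph{nested without geometric crossings} if
\begin{enumerate}
\item $V(C_1)\supseteq V(C_2)\supseteq\cdots\supseteq V(C_k)$;
\item no edge lies on two of them; and
\item for $1\le i<k$, the cycles $C_i$ and $C_{i+1}$ give $V(C_{i+1})$ the same cyclic order.
\end{enumerate}
\end{definition}

Following~\cite{AGH}, we then speak of a \emph{$k$-layer family} with \emph{outermost cycle} $C_1$, and write $f_k(n)$ for the smallest number of edges that guarantees a $k$-layer family in a graph of order $n$.

The problem of bounding $f_2(n)$ was raised by Erd\H{o}s~\cite{Erdos} in 1975. Without condition (iii), linear bounds are due to Bollob\'as~\cite{Bollobas} for two cycles and to Chen, Erd\H{o}s and Staton~\cite{CES} for any fixed number. The bound $f_2(n)=O(n)$ was obtained by Gil Fern\'andez, Kim, Kim and Liu~\cite{GKKL}, who asked for its extension to all $k$; see also~\cite[Conjecture~7.1]{Montgomery}. Dragani\'c~\cite{Draganic} traces this question back to Thomassen.

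For fixed $k\ge3$, Xu, Zeng and Zhang~\cite{XZZ} bounded $f_k(n)/n$ by a power of $\log n$. Ai, Gutin and Hao lowered this to $O_k((\log\log n)^2/\log\log\log n)$ (see the introduction of~\cite{AGH}), and Dragani\'c~\cite{Draganic} obtained $2^{O_k(\log^*n)}$ using what he calls hybrid expanders. The question was settled by Ai, Gutin and Hao~\cite{AGH}, who proved that $f_k(n)=O_k(n)$. Their argument has two inductions, one for existence and one for short families in locally sparse graphs. It also uses two probabilistic reservoir lemmas, a reselection argument in a flow network, the Alon--Seymour--Thomas separator theorem and a lemma on rooted clique minors.

We prove their theorem by a single induction and without these tools, in the following quantitative form.

\begin{theorem}\label{thm:main}
There is an absolute constant $L$ such that, for all integers $k,n\ge1$, every $n$-vertex graph with at least $(Lk)^{200k}n$ edges contains $k$ nested cycles without geometric crossings, the outermost of which has length at most $(\log n)^{5k}$. In particular, $f_k(n)=O_k(n)$ for every fixed $k$.
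\end{theorem}

The coefficient of $n$ has to grow at least exponentially with $k$. Indeed, (ii) and (iii) give $|C_i|\ge2|C_{i+1}|$, so a complete graph on fewer than $3\cdot2^{k-1}$ vertices has no $k$-layer family. The numerical constants in the theorem have not been optimised.

Several ingredients come from earlier work. We use the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS} and the tree-embedding argument of Friedman and Pippenger~\cite{FP}, and include proofs of both. Attaching two binary trees to each vertex of a cycle and joining consecutive trees is the scheme of~\cite[Section~3]{AGH} and~\cite[Section~4.1]{Draganic}. The idea of obtaining local sparsity from a minimal choice inside a fixed expander is also taken from~\cite{AGH}. Our random paths come from the duality for extremal length, which goes back to Duffin~\cite{Duffin}, in the probabilistic form given by Albin and Poggi-Corradini~\cite{APC}. The estimate for them is a finite analogue of Thomassen's theorem~\cite{Thomassen} that an isoperimetric inequality implies transience. What appears to be new is the colouring argument in Lemma~\ref{lem:core}, and the use of these random paths to build the outer cycle.

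\subsection*{Overview of the proof}

We pass to a sublinear expander of order $n$ and large minimum degree. In it we find a dense set $A$, of size $m$ say, such that every set $U$ of at most $m$ vertices has at least $3|U|$ neighbours outside $A$ (Section~\ref{sec:selection}). By induction, $A$ contains a $k$-layer family whose order is polylogarithmic in $m$. The property of $A$ lets us grow disjoint binary trees, each with about $\sqrt m$ vertices, from the vertices of this family. Since the property holds for all of $A$, it does not matter which family the induction supplies.

The trees must now be joined in pairs by disjoint paths. There is no relation between $m$ and $n$, so a connecting path may be much longer than a tree is large, and a path chosen carelessly could destroy the other trees. We therefore choose the paths independently at random, each from the distribution that minimises the expected overlap of two samples (Section~\ref{sec:paths}). This overlap is at most $m^{-1/4}$, whatever the value of $n$, and a union bound gives the new outer cycle (Section~\ref{sec:proof}).

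\subsection*{Notation}

For a set $U$ of vertices of the graph under discussion, $e(U)$ is the number of edges with both ends in $U$, and $\Gamma(U)$ is the set of vertices with a neighbour in $U$. We put $N(U)=\Gamma(U)\setminus U$. The minimum degree of $G$ is $\delta(G)$. An \emph{$S$--$T$ path} is a path with its first vertex in $S$ and its last vertex in $T$; its other vertices are unrestricted. In a \emph{complete binary tree of depth $h$}, all vertices at distance less than $h$ from the root have two children, and those at distance $h$ have none. Real functions on the vertex set are regarded as vectors, with the usual inner product $\langle\cdot,\cdot\rangle$ and Euclidean norm $\|\cdot\|$. Logarithms are to base $e$, and the constants implicit in $O(\cdot)$ are absolute.

\section{Preliminaries}\label{sec:preliminaries}

Both lemmas of this section are standard.

\subsection{Expansion}

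A graph $H$ is an \emph{expander} if
\begin{equation}\label{eq:expand}
|N(U)|\ge\frac{|U|}{4\log^2(16|U|)}
\qquad\text{for all }U\subseteq V(H)\text{ with }1\le|U|\le|H|/2.
\end{equation}
The first lemma is a form of the Koml\'os--Szemer\'edi theorem~\cite{KS}. We prove it with a bounded potential, as in~\cite{AGH}.

\begin{lemma}\label{lem:extract}
Every graph $G$ with $e(G)>0$ has an induced subgraph $H$ that is an expander and has $\delta(H)\ge e(G)/(2|G|)$.
\end{lemma}
\begin{proof}
For $x\ge1$, the function $\varphi(x)=1-1/\log(8x)$ is increasing and lies between $1/2$ and $1$. Let $H$ be a nonempty induced subgraph maximising $e(H)/(|H|\varphi(|H|))$. Denote the maximum by $\gamma$ and put $n=|H|$. Then $\gamma\ge e(G)/|G|$ and $n\ge2$.

Let $U\subseteq V(H)$ have size $u$, where $1\le u\le n/2$. The graph $H$ has $\gamma n\varphi(n)$ edges and $H-U$ has at most $\gamma(n-u)\varphi(n)$. Hence at least $\gamma u\varphi(n)$ edges of $H$ meet $U$. The case $u=1$ gives $\delta(H)\ge\gamma/2$.

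Let $s=|N(U)|$, taken in $H$. In proving~\eqref{eq:expand} we may assume that $s\le u/2$. The edges meeting $U$ lie inside $U\cup N(U)$, so
\[
u\varphi(2u)\le u\varphi(n)\le(u+s)\varphi(u+s)\le u\varphi(3u/2)+s.
\]
Therefore
\[
\frac su\ge\varphi(2u)-\varphi(3u/2)=\frac{\log(4/3)}{\log(12u)\log(16u)}\ge\frac1{4\log^2(16u)}.\qedhere
\]
\end{proof}

\subsection{Disjoint trees}

The second lemma is the argument of Friedman and Pippenger~\cite{FP}, run with prescribed roots.

\begin{lemma}\label{lem:trees}
Let $h,m$ be positive integers and let $X\subseteq V(G)$ satisfy $2^{h+2}|X|\le m$. Suppose that $|\Gamma(U)\setminus X|\ge3|U|$ for all $U\subseteq V(G)$ with $|U|\le m$. Then the vertices of $X$ are the roots of pairwise vertex-disjoint complete binary trees of depth $h$ in $G$.
\end{lemma}
\begin{proof}
We grow a rooted forest $F$ one leaf at a time, starting from the edgeless forest on $X$. At all times $|F|<2^{h+1}|X|\le m/2$. For $v\in V(G)$, let $c(v)$ be $2$ minus the number of children of $v$ in $F$, so that $c(v)=2$ if $v\notin V(F)$. We keep the quantity
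\[
g(U)=|\Gamma(U)\setminus V(F)|-\sum_{v\in U}c(v)
\]
nonnegative for all $U$ with $|U|\le m$. It is nonnegative at the start, by hypothesis.

Say that $U$ is \emph{tight} if $|U|\le m$ and $g(U)=0$. For $|U|\le m$ the hypothesis gives $g(U)\ge|U|-|F|$, so tight sets have fewer than $m/2$ vertices. Also $g(U\cup U')+g(U\cap U')\le g(U)+g(U')$ for all $U,U'$, because $\Gamma(U\cup U')=\Gamma(U)\cup\Gamma(U')$ and $\Gamma(U\cap U')\subseteq\Gamma(U)\cap\Gamma(U')$. It follows that the union of two tight sets is tight.

Suppose that $v\in V(F)$ needs another child, so $c(v)>0$. Let $W$ be the union of all tight sets not containing $v$; it is tight. Since $g(W\cup\{v\})\ge0=g(W)$, the vertex $v$ has a neighbour $y\notin V(F)\cup\Gamma(W)$. Make $y$ a child of $v$. This lowers $g(U)$ only if $v\notin U$ and $y\in\Gamma(U)$, and then by exactly one. Such a set $U$ is not contained in $W$, so it was not tight. Thus $g$ stays nonnegative on sets of size at most $m$.
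\end{proof}

\section{Random connecting paths}\label{sec:paths}

Call a path in an $n$-vertex expander \emph{short} if it has at most $\frac12(\log n)^4$ vertices. We first find a short path of small weight between two large sets. The method is the usual growth of balls, except that heavy vertices are left out. The larger the ball, the more vertices we can afford to leave out.

\begin{lemma}\label{lem:light}
There is a constant $s_0$ with the following property. Let $H$ be an expander, and let $S,T\subseteq V(H)$ satisfy $|S|,|T|\ge s\ge s_0$. For every $w\colon V(H)\to[0,\infty)$ with $\|w\|\le1$, there is a short $S$--$T$ path $P$ with $\sum_{v\in V(P)}w(v)\le s^{-1/4}$.
\end{lemma}
\begin{proof}
Let $n=|H|$. For each $u>0$, at most $u^{2/3}$ vertices have weight greater than $u^{-1/3}$. In particular, $B_0=\{v\in S:w(v)\le s^{-1/3}\}$ has at least $s/2$ vertices. As long as $b_t=|B_t|$ is at most $n/2$, define
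\[
B_{t+1}=B_t\cup\{v\in N(B_t):w(v)\le b_t^{-1/3}\}.
\]
Since $b_t\ge s_0/2$ is large, \eqref{eq:expand} gives
\[
b_{t+1}-b_t\ge\frac{b_t}{4\log^2(16b_t)}-b_t^{2/3}\ge\frac{b_t}{8\log^2(16b_t)}.
\]
Hence, for each $i\ge1$, only $O(i^2)$ steps start with $2^i\le b_t<2^{i+1}$. The process therefore stops after $O(\log^3n)$ steps, with a set of more than $n/2$ vertices.

Each vertex of this final set is reached from $S$ by a path that uses one vertex of $B_0$ and at most one vertex added in each step. Such a path has $O(\log^3n)$ vertices, and its weight is at most
\[
s^{-1/3}+\sum_{i:\,2^i>s/4}O(i^2)\,2^{-i/3}=O(s^{-1/3}\log^2s).
\]
Now run the same process from $T$. The two final sets intersect, so there is an $S$--$T$ path with $O(\log^3n)$ vertices and weight $O(s^{-1/3}\log^2s)$. As $n\ge s\ge s_0$, it is as required when $s_0$ is large enough.
\end{proof}

Duality (compare~\cite{APC}) turns this into a random path that is unlikely to visit any given vertex.

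\begin{lemma}\label{lem:random}
Let $H,S,T,s$ be as in Lemma~\ref{lem:light}. There is a random short $S$--$T$ path $Q$ such that the vector $p$ given by $p(v)=\Pr(v\in V(Q))$ has $\|p\|\le s^{-1/4}$.
\end{lemma}
\begin{proof}
Short $S$--$T$ paths exist by Lemma~\ref{lem:light}. The vectors $p$ arising from probability distributions on them form the convex hull of their indicator vectors $\mathbf1_{V(P)}$. Choose $p$ of least norm in this polytope, and note that $p\ne0$. For any short $S$--$T$ path $P$, moving from $p$ towards $\mathbf1_{V(P)}$ cannot decrease the norm, so $\langle\mathbf1_{V(P)}-p,\,p\rangle\ge0$. Take $P$ from Lemma~\ref{lem:light}, applied with $w=p/\|p\|$. Then
\[
\|p\|\le\langle\mathbf1_{V(P)},w\rangle\le s^{-1/4}.\qedhere
\]
\end{proof}

\section{A set for the inner cycles}\label{sec:selection}

The next lemma provides the hypothesis of Lemma~\ref{lem:trees} for all subsets of a dense set at once. It takes the place of the reservoirs and the reselection argument of~\cite{AGH}. We start from a smallest dense set $S$. Only a few vertices can fail to expand outside $S$, and we give each of them five neighbours of its own, in five different colours. Keeping just two colours of $S$ preserves a tenth of its edges and leaves three of these five neighbours free.

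\begin{lemma}\label{lem:core}
Let $d\ge1$ and let $G$ be a graph with $\delta(G)\ge3000d$. Then there is a nonempty set $A\subseteq V(G)$ such that $e(A)\ge d|A|$ and
\begin{equation}\label{eq:core}
|\Gamma(U)\setminus A|\ge3|U|\qquad\text{for all }U\subseteq V(G)\text{ with }|U|\le|A|.
\end{equation}
\end{lemma}
\begin{proof}
Let $S$ be a smallest nonempty set with $e(S)\ge10d|S|$, and put $m=|S|$. Note that $m>20$. We claim that $e(Z)<240dz$ for every set $Z$ of size $z$ with $1\le z\le12m$. For $z<m$ this follows from the choice of $S$. For $z\ge m$, averaging over the $(m-1)$-element subsets of $Z$ gives
\[
e(Z)\,\frac{(m-1)(m-2)}{z(z-1)}<10d(m-1),
\]
so $e(Z)<10dz^2/(m-2)\le240dz$. The claim implies that
\begin{equation}\label{eq:five}
|\Gamma(U)|\ge5|U|\qquad\text{whenever }|U|\le2m.
\end{equation}
Indeed, if $U$ violated~\eqref{eq:five}, then $Z=U\cup\Gamma(U)$ would satisfy $|Z|<6|U|\le12m$ and $e(Z)\ge1500d|U|>250d|Z|$.

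Let $W\subseteq V(G)$ be a largest set, possibly empty, with $|W|\le2m$ and $|\Gamma(W)\setminus S|\le3|W|$. By~\eqref{eq:five} we have $5|W|\le3|W|+m$, so in fact $|W|\le m/2$. Consequently,
\begin{equation}\label{eq:outside}
|\Gamma(U)\setminus(S\cup\Gamma(W))|\ge3|U|\qquad\text{whenever }U\cap W=\varnothing\text{ and }|U|\le m,
\end{equation}
since otherwise $W\cup U$ would be a larger choice for $W$.

By~\eqref{eq:five} and Hall's theorem, applied to five copies of each vertex of $W$, we can assign to each vertex of $W$ five of its neighbours so that no vertex is assigned twice. Colour $V(G)$ with five colours so that each of these disjoint five-element sets receives all five colours; the colouring need not be proper. There are ten pairs of colours, and both ends of any edge have their colours in at least one pair. Hence for some pair, the set $A$ of vertices of $S$ having one of these two colours satisfies
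\[
e(A)\ge e(S)/10\ge dm\ge d|A|.
\]
In particular $A\ne\varnothing$.

Finally, let $|U|\le|A|$. Each vertex of $U\cap W$ has three assigned neighbours in the other three colours. This gives $3|U\cap W|$ vertices of $\Gamma(U)\setminus A$, all lying in $\Gamma(W)$. Applying~\eqref{eq:outside} to $U\setminus W$ gives $3|U\setminus W|$ vertices of $\Gamma(U)\setminus A$ lying outside $\Gamma(W)$. Together these prove~\eqref{eq:core}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We combine the preceding results in a lemma that makes no reference to nested cycles. The theorem then follows by applying it once for each layer.

\begin{lemma}\label{lem:wrap}
There is a constant $L\ge2^{20}$ such that the following holds for all $d\ge L$ and $n\ge1$. Every $n$-vertex graph $G$ with at least $6000dn$ edges has a nonempty vertex set $A$ with $e(A)\ge d|A|$ and with this property: if $x_1,\ldots,x_q\in A$ are distinct and $2\le q\le|A|^{1/20}$, then $G$ has a cycle of length at most $q(\log n)^4$ that visits $x_1,\ldots,x_q$ in this order and uses no edge between two of them.
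\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extract} we may replace $G$ by an induced subgraph that is an expander of minimum degree at least $3000d$; this does not increase $n$. Take $A$ from Lemma~\ref{lem:core} and put $m=|A|$. Since $e(A)\ge dm$, we have $n\ge m>d\ge L$. By the choice of $L$, we may thus assume that $m$ and $n$ exceed any absolute constant.

Let $X=\{x_1,\ldots,x_q\}$ be as in the statement, with indices taken modulo $q$. Choose the integer $h$ with $2\sqrt m\le2^h<4\sqrt m$. Then $2^{h+2}q\le m$. As $X\subseteq A$, property~\eqref{eq:core} and Lemma~\ref{lem:trees} give disjoint complete binary trees of depth $h$ rooted at $x_1,\ldots,x_q$. Deleting $x_i$ splits its tree into two trees $T_i^-$ and $T_i^+$, rooted at neighbours of $x_i$. Each has $2^h-1\ge\sqrt m$ vertices.

Put $\eta=m^{-1/8}$. Using Lemma~\ref{lem:random} with $s=\sqrt m$, choose independent random short paths $Q_1,\ldots,Q_q$, where $Q_i$ goes from $V(T_i^+)$ to $V(T_{i+1}^-)$ and $p_i(v)=\Pr(v\in V(Q_i))$ satisfies $\|p_i\|\le\eta$. In particular $p_i(v)\le\eta$ for every $v$. Let $R_i$ consist of the vertices of the two paths, in $T_i^+$ and in $T_{i+1}^-$, that join the ends of $Q_i$ to the roots of these trees. Then $|R_i|\le2h$, and $R_i$ is determined by $Q_i$. Each of the $2q$ trees serves only one index, so $R_1,\ldots,R_q$ and $X$ are always pairwise disjoint.

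For $i\ne j$, independence and the Cauchy--Schwarz inequality give
\begin{align*}
\Pr(Q_i\text{ meets }Q_j)&\le\langle p_i,p_j\rangle\le\eta^2,\\
\Pr(Q_i\text{ meets }R_j)&\le2h\eta,
\end{align*}
where the second bound is obtained by conditioning on $Q_j$. Also $\Pr(Q_i\text{ meets }X)\le q\eta$. The probability that any of these events occurs is therefore at most
\[
q^2(2h+2)\eta=O\bigl(m^{1/10-1/8}\log m\bigr)<1.
\]

Fix an outcome in which none occurs. The sets $Y_i=V(Q_i)\cup R_i$ are then pairwise disjoint and avoid $X$. Each $Y_i$ induces a connected subgraph containing a neighbour of $x_i$ and a neighbour of $x_{i+1}$. So there is a path from $x_i$ to $x_{i+1}$ whose interior is a nonempty subset of $Y_i$. Its length is at most $\frac12(\log n)^4+2h+1\le(\log n)^4$. These $q$ paths form the required cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ from Lemma~\ref{lem:wrap} and put $d_k=(Lk)^{200k}$. Then $d_1\ge6000L$ and $d_{k+1}\ge6000d_k$. We use induction on $k$. For $k=1$, apply Lemma~\ref{lem:wrap} with $d=L$ to any two vertices of $A$, which is possible as $|A|>L\ge2^{20}$. This gives a cycle of length at most $2(\log n)^4\le(\log n)^5$.

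Suppose that the theorem holds for $k$, and let $G$ have $n$ vertices and at least $d_{k+1}n$ edges. Take $A$ from Lemma~\ref{lem:wrap} with $d=d_k$, and put $m=|A|$. By induction, $G[A]$ contains a $k$-layer family whose outermost cycle $x_1\cdots x_qx_1$ has length $q\le(\log m)^{5k}$. Since $m>d_k$, the number $y=m^{1/(200k)}$ is at least $200k$. Hence $\log m=200k\log y\le y^2$, and
\[
q\le y^{10k}=m^{1/20}.
\]
Lemma~\ref{lem:wrap} now gives a cycle $C$ that visits $x_1,\ldots,x_q$ in this order and has length at most $q(\log n)^4\le(\log n)^{5(k+1)}$. All edges of the $k$ old cycles join two of the vertices $x_1,\ldots,x_q$, and no edge of $C$ does. Adding $C$ as the outermost cycle therefore gives a $(k+1)$-layer family.
\end{proof}

\end{document}
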